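\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\PFH}{P^w_{\mathrm{FH}}}
\newcommand{\Ptop}{P^w_{\mathrm{top}}}
\newcommand{\hFH}{h^w_{\mathrm{FH}}}
\newcommand{\htop}{h^w_{\mathrm{top}}}
\newcommand{\hinf}{\underline{h}^w_{\mathrm{top}}}

\title[Sharp comparison of weighted pressures]
{Sharp comparison of two approaches to weighted topological entropy and pressure}
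\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukamoto proved that the Feng--Huang weighted entropy of an arbitrary subset does not exceed its covering weighted entropy. We determine the best upper bound that can be deduced from the covering numbers. It holds for chains of any length and extends to pressure. We also prove a converse: the covering pressure of any set is at most the supremum of the Feng--Huang pressures of the Hausdorff limits of its iterates. Neither inequality uses measure theory. Together they solve Tsukamoto's problem of proving directly that the two definitions agree on the whole space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

This paper asks how much the weighted covering numbers of a set tell us about its Feng--Huang entropy.

Feng and Huang \cite{FH} defined weighted topological entropy and pressure by a construction of Hausdorff type, extending that of Bowen \cite{Bowen}. Tsukamoto \cite{T1}, building on work of Barral and Feng \cite{BF}, gave a second definition by means of nested covers. Alibabaei \cite{A} extended it from one map to a chain of maps. The variational principles proved in \cite{FH,T1,A} show that the two definitions agree on the whole space. On non-invariant subsets they behave differently \cite{T2,Wang}. We first state them in the generality that we need.

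A \textbf{dynamical system} is a compact metric space with a continuous self-map. Consider a chain of equivariant continuous maps
\[
(X,T)=(X_1,T_1)\longrightarrow(X_2,T_2)\longrightarrow\cdots\longrightarrow(X_r,T_r),
\qquad r\geq1,
\]
and let $\tau_i\colon X\to X_i$ be the composite map, with $\tau_1=\mathrm{id}$. Fix $w=(w_1,\dots,w_{r-1})\in(0,1]^{r-1}$ and set
\[
c_0=0,\qquad c_i=w_i\cdots w_{r-1}\quad(1\leq i<r),\qquad c_r=1,\qquad a_i=c_i-c_{i-1}.
\]
For a single map, $r=2$ and $c_1=w$. Let $\dd^i$ be the metric of $X_i$, and put $\dd^i_n(y,y')=\max_{0\leq k<n}\dd^i(T_i^ky,T_i^ky')$. We use the same symbols for the pull-backs to $X$ under $\tau_i$. Let $f\colon X\to\mathbb R$ be continuous, and write $S_nf=\sum_{k=0}^{n-1}f\circ T^k$. Throughout, $\Omega$ is a nonempty subset of $X$. It need not be closed or invariant.

The \textbf{weighted Bowen ball} of length $n$ and radius $\varepsilon$, and its \textbf{$s$-cost}, are
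\begin{gather*}
B=B^w_n(x,\varepsilon)=\{x'\in X\mid \dd^i_{\lceil c_in\rceil}(x,x')<\varepsilon\text{ for }1\leq i\leq r\},\\
\cost_s(B)=\exp\left(-sn+S_{\lceil c_1n\rceil}f(x)\right).
\end{gather*}
A ball always comes with its center and length. Let $\PFH(\Omega,f,\varepsilon)$ be the infimum of the numbers $s$ with the following property: for every $N$, there are at most countable covers of $\Omega$ by balls of radius $\varepsilon$ and length at least $N$ whose total $s$-cost is arbitrarily small. The \textbf{Feng--Huang pressure} is the increasing limit
\[
\PFH(\Omega,f)=\lim_{\varepsilon\to0}\PFH(\Omega,f,\varepsilon).
\]
In the normalization of \cite{FH}, this is the pressure of $c_1f$ with weight $(a_1,\dots,a_r)$. (That paper uses suprema of Birkhoff sums instead of values at centers. The limit is the same by uniform continuity.)

For the second definition, fix $n$ and $\varepsilon$. For $E\subset X$ set
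\[
\#_1(E)=\inf_{\mathcal V}\sum_{V\in\mathcal V}\exp\Bigl(\sup_VS_nf\Bigr),\qquad
\#_i(E)=\inf_{\mathcal V}\sum_{V\in\mathcal V}\#_{i-1}(E\cap\tau_i^{-1}V)^{w_{i-1}}.
\]
In the definition of $\#_i$, the family $\mathcal V$ runs over finite covers of $\tau_iE$ by open subsets of $X_i$ of $\dd^i_n$-diameter less than $\varepsilon$. In particular, $\#_i(\emptyset)=0$. Write
\[
\#^w(\Omega,f,n,\varepsilon)=\#_r(\Omega),\qquad F_\varepsilon(n)=\log\#^w(\Omega,f,n,\varepsilon).
\]
The \textbf{covering pressure} is
\[
\Ptop(\Omega,f)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac{F_\varepsilon(n)}n.
\]
For $f=0$ we write $\hFH(\Omega)$ and $\htop(\Omega)$ for the two pressures. Replacing the upper limit by the lower limit defines $\hinf(\Omega)$.

Our starting point is the theorem of Tsukamoto \cite[Theorem 1.1]{T2} that, for $r=2$,
\begin{equation}\label{eq:T}
\hFH(\Omega)\leq\htop(\Omega).
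\end{equation}
He also showed that $\htop$ cannot be replaced by $\hinf$. The optimal bound turns out to be a particular average of the covering numbers over time.

Let $\mathcal L_N$ be the set of nonzero, nonnegative, finitely supported sequences $\lambda=(\lambda_n)_{n\geq1}$ with $\lambda_n=0$ for $n<N$. For such $\lambda$ put
\[
\Lambda(t)=\sum_{n>t}\lambda_n,\qquad D(\lambda)=\int_0^\infty\min_{1\leq i\leq r}c_i\Lambda(c_it)\,dt.
\]
For a nonnegative sequence $F$ with $F(n)=O(n)$, define
\[
\Phi_w(F)=\lim_{N\to\infty}\ \inf_{\lambda\in\mathcal L_N}\frac{\sum_n\lambda_nF(n)}{D(\lambda)}.
\]

\begin{theorem}\label{thm:main}
For every $\Omega\subset X$ and every continuous $f\geq0$,
\begin{equation}\label{eq:main}
\PFH(\Omega,f)\leq\lim_{\varepsilon\to0}\Phi_w(F_\varepsilon).
\end{equation}
Consequently, for every continuous $f$ of arbitrary sign,
\begin{equation}\label{eq:log}
\PFH(\Omega,f)\leq\lim_{\varepsilon\to0}\liminf_{L\to\infty}\frac1{\log L}\sum_{n=1}^L\frac{F_\varepsilon(n)}{n^2}\leq\Ptop(\Omega,f).
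\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
\hFH(\Omega)\leq\hinf(\Omega)/c_1.
\end{equation}
\end{theorem}

Call a sequence \textbf{admissible} if it is nonnegative, nondecreasing, and has bounded increments. When $f=0$, every $F_\varepsilon$ is admissible. To bound the increments, refine each cover in $X_i$ by the $T_i^n$-preimage of a fixed open cover of mesh less than $\varepsilon$. The next theorem says that \eqref{eq:main} cannot be improved for any admissible sequence.

\begin{theorem}\label{thm:sharp}
Fix $w$, an admissible sequence $F$, and $s\geq0$. The following are equivalent.
\begin{enumerate}
\item $s\leq\Phi_w(F)$.
\item There are a chain and a set $\Omega$ with $\hFH(\Omega)=s$ and
\[
\log\#^w(\Omega,0,n,\varepsilon)=F(n)+o(n)\quad\text{for every small }\varepsilon>0.
\]
\end{enumerate}
In (2), the chain can be taken to consist of full shifts on finite alphabets, and $\Omega$ to be closed.
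\end{theorem}

\begin{corollary}\label{cor:triples}
A triple $(u,s,v)$ of nonnegative real numbers occurs as $\bigl(\hinf(\Omega),\hFH(\Omega),\htop(\Omega)\bigr)$ for some chain and some $\Omega$ if and only if
\[
u\leq v\qquad\text{and}\qquad s\leq\min\{v,\,u/c_1\}.
\]
\end{corollary}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item Adding a constant $C$ to $f$ adds $c_1C$ to each of the three terms of \eqref{eq:log}. So the condition $f\geq0$ is only a normalization.
\item The example in \cite[\S4]{T2} has $w=1/2$, $\hFH=\log2$ and $\htop=\frac43\log2$. There $F_\varepsilon(n)=2A(n)\log2+O(1)$, where $A(n)+2A(\lceil n/2\rceil)=n+O(1)$. The logarithmic averages of $A(n)/n$ therefore tend to $1/2$, and the first inequality of \eqref{eq:log} is an equality.
\item The weight $w=0$ is allowed in \cite{T2}. If $w_i=0$, the entropies of $\Omega$ are those of $\tau_{i+1}\Omega$ in the chain starting at $X_{i+1}$. Nothing is lost by excluding this case.
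\end{enumerate}
\end{remark}

\subsection{A converse inequality}

Tsukamoto \cite[Problem 1.5]{T1} asked for a proof of $\hFH(X)=\htop(X)$ that avoids measure theory. The proof of \eqref{eq:T} in \cite{T2} settles one direction. We obtain the other direction from an inequality that is again valid for all subsets.

By Theorem \ref{thm:sharp}, covering numbers give no positive lower bound for $\hFH(\Omega)$. They do give a lower bound for the limits of the iterates of $\Omega$. Let $\mathcal K(\Omega)$ be the family of all limits, in the Hausdorff metric, of sequences $T^{t_j}\overline\Omega$ with $t_j\to\infty$.

\begin{theorem}\label{thm:converse}
For every $\Omega\subset X$ and every continuous $f$,
\[
\Ptop(\Omega,f)\leq\sup_{K\in\mathcal K(\Omega)}\PFH(K,f).
\]
\end{theorem}

No finiteness of entropy is assumed.

\begin{corollary}\label{cor:equal}
\begin{enumerate}
\item If $\Omega$ is closed and $T\Omega\subset\Omega$, then $\PFH(\Omega,f)=\Ptop(\Omega,f)$.
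\item If $\varphi$ is any equivariant continuous map from $(X,T)$ onto a dynamical system $(Y,S)$, then
\[
\sup_{y\in Y}\PFH(\varphi^{-1}(y),f)=\sup_{y\in Y}\Ptop(\varphi^{-1}(y),f).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), every member of $\mathcal K(\Omega)$ lies in $\Omega$. In (2), every member of $\mathcal K(\varphi^{-1}(y))$ lies in a fiber of $\varphi$. Now apply \eqref{eq:log} and Theorem \ref{thm:converse}.
\end{proof}

The identity (1) is known from the variational principles. What is new about it is the proof, which solves \cite[Problem 1.5]{T1}, and does so for pressure and for chains. Sections \ref{sec:trees}--\ref{sec:converse} use only finite sums, elementary convexity and compactness. They use no invariant measure, ergodic theorem or Frostman lemma. An almost-everywhere counterpart of (2) is known when $r=2$, $f=0$ and $\varphi$ factors through $X_2$. It follows from relative variational principles of Yin and of Alibabaei and Tsukamoto; see \cite[\S1.2]{T2}.

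Theorem \ref{thm:converse} is an analogue of Furstenberg's theorem on the dimension of microsets \cite{Furstenberg}. For unweighted entropy, (1) goes back to Bowen \cite{Bowen}, and a topological approach to the supremum over fibers is given by He and Zhang \cite{HZ}.

\subsection{Use of generative AI}

The arguments and the text of this paper were produced by an AI model.

\section{Covering trees}\label{sec:trees}

This section collects the tools common to Theorems \ref{thm:main} and \ref{thm:converse}. We write $\norm f=\max|f|$ and
\[
\var(\varepsilon)=\sup\{|f(x)-f(x')|\mid\dd^1(x,x')<\varepsilon\}.
\]

\subsection{Covers with little overlap}

The following is a version for open covers of the partition construction in \cite[\S3.4]{T2}.

\begin{lemma}\label{lem:covers}
Let $\varepsilon,\eta>0$. There are $\delta>0$, an integer $M$, and finite open covers $\mathcal U^i_1,\dots,\mathcal U^i_M$ of each $X_i$ by sets of diameter less than $\varepsilon$, with the following property. If $\nu^i_m(x)$ is the number of members of $\mathcal U^i_m$ that meet the ball $B(\tau_ix,\delta)$, then
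\[
\frac1M\sum_{m=1}^M\nu^i_m(x)\leq1+\eta\qquad(x\in X,\ 1\leq i\leq r).
\]
\end{lemma}

\begin{proof}
Choose $g$ such that each $X_i$ is covered by $g$ open balls of radius $\varepsilon/4$, and take $M\geq g^2/\eta$. Choose $\delta$ and $t_1,\dots,t_M$ such that the intervals $(t_m-2\delta,t_m+2\delta)$ are disjoint subsets of $(\varepsilon/4,\varepsilon/2)$. Fix $i$, and let $y_1,\dots,y_g$ be the centers of the balls. Let $\mathcal U^i_m$ consist of the open sets
\[
U_{m,j}=\{y\mid\dd^i(y,y_j)<t_m+\delta,\ \ \dd^i(y,y_k)>t_m-\delta\text{ for all }k<j\}.
\]
They have diameter less than $\varepsilon$. They cover $X_i$, because $y\in U_{m,j}$ for the least $j$ with $\dd^i(y,y_j)<t_m$.

If $B(y,\delta)$ meets both $U_{m,k}$ and $U_{m,j}$ with $k<j$, then $|\dd^i(y,y_k)-t_m|<2\delta$. For given $y$ and $k$, at most one $m$ satisfies this. Thus $\nu^i_m(x)>1$ for at most $g$ values of $m$. Since $\nu^i_m(x)\leq g$, the average is at most $1+g^2/M$.
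\end{proof}

\subsection{Trees and flows}

We consider finite rooted trees $\Gamma$ with levels $1,\dots,r+1$. The root has level $r+1$. A vertex of level $i\geq2$ has at least one child, and its children have level $i-1$. The vertices of level $1$ are the leaves. For a leaf $v$, let $v_i$ be its ancestor of level $i$, with $v_1=v$.

Suppose that each leaf $v$ carries a set $O_v\subset X$, possibly empty, and a number $z(v)>0$. For any other vertex $v$, let $O_v$ be the union of the sets of the leaves below $v$. We call $\Gamma$ an \textbf{$(n,\varepsilon)$-tree} if
\begin{itemize}
\item $O_v$ has $\dd^i_n$-diameter less than $\varepsilon$ whenever $v$ has level $i\leq r$;
\item $S_nf(x)\leq\log z(v)$ whenever $v$ is a leaf and $x\in O_v$.
\end{itemize}
The tree \textbf{covers} $\Omega$ if the sets of its leaves do.

Put $w_r=c_{r+1}=1$, so that $c_i=w_ic_{i+1}$ for $1\leq i\leq r$. For $v$ of level $i\geq2$, define
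\[
z(v)=\Bigl(\sum_{u\text{ child of }v}z(u)\Bigr)^{w_{i-1}}.
\]
The \textbf{value} $Z(\Gamma)$ is the number $z$ at the root. The \textbf{flow} $q$ equals $1$ at the root, and $q(v)$ is divided among the children $u$ of $v$ in proportion to $z(u)$. The sum of $q$ over each level is $1$. For a set $E$ of leaves, write $q(E)=\sum_{v\in E}q(v)$. These are the weights of McMullen \cite{McMullen} and of Kenyon and Peres \cite{KP}; compare also \cite[\S2]{T2}.

The \textbf{product} of an $(n,\varepsilon)$-tree and an $(n',\varepsilon)$-tree has as vertices the pairs $(v,v')$ of vertices of equal level. A leaf $(v,v')$ carries the set $O_v\cap T^{-n}O_{v'}$ and the number $z(v)z(v')$. This is an $(n+n',\varepsilon)$-tree, and $z$, $q$ and $Z$ are multiplicative. It covers $\Omega$ if its factors cover $\Omega$ and $T^n\Omega$, respectively.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item Every leaf $v$ satisfies
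\[
-\sum_{i=1}^ra_i\log q(v_i)=\log Z(\Gamma)-c_1\log z(v).
\]
\item Let $E$ be a nonempty set of leaves. The tree formed by $E$ and its ancestors has value at most $Z(\Gamma)\,q(E)^{c_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sum the following identity over $1\leq i\leq r$:
\[
c_i\log\frac{q(v_i)}{q(v_{i+1})}=c_i\log z(v_i)-c_{i+1}\log z(v_{i+1}).
\]

(2) Let $z_E$ be the function $z$ of the smaller tree, extended by zero. Let $E_v$ be the part of $E$ below $v$, and put $\alpha(v)=q(E_v)/q(v)$. We claim that $z_E(v)\leq z(v)\alpha(v)^{c_1/c_i}$ at level $i$. This is clear for $i=1$. If it holds at level $i$ and $v$ has level $i+1$, then concavity gives
\[
\frac{z_E(v)}{z(v)}\leq\Bigl(\sum_{u\text{ child of }v}\frac{q(u)}{q(v)}\alpha(u)^{c_1/c_i}\Bigr)^{w_i}\leq\alpha(v)^{w_ic_1/c_i}=\alpha(v)^{c_1/c_{i+1}}.
\]
At the root this is (2).
\end{proof}

\subsection{Trees and covering numbers}

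In the definition of $\#^w$, the whole part of $\Omega$ lying over a chosen open set must be covered at the next level. A tree is only required to contain each point in some leaf. The two notions nevertheless have the same growth rates.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item If $Z>\#^w(\Omega,f,n,\varepsilon)$, then $\Omega$ is covered by an $(n,\varepsilon)$-tree of value less than $Z$ such that:
\begin{enumerate}
\item all the sets $O_v$ are open;
\item $\log z(v)\leq S_nf(x)+n\var(\varepsilon)$ for every leaf $v$ and $x\in O_v$;
\item if $v$ has level $i\leq r$, $x\in O_v$, $x'\in\Omega$ and $\tau_ix'=\tau_ix$, then $x'\in O_v$.
\end{enumerate}
\item For $\varepsilon,\eta>0$ there is $\delta>0$ such that, for all $n$, all $\Omega$ and all $(n,\delta)$-trees $\Gamma$ covering $\Omega$,
\[
\#^w(\Omega,f,n,\varepsilon)\leq e^{(r+1)\eta n}Z(\Gamma).
\]
\end{enumerate}
\end{lemma}

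\begin{proof}
(1) Choose nearly optimal covers in the recursive definition, from level $r$ down to level $1$, omitting sets that miss the set to be covered. We obtain a tree whose vertices $v$ of level $i$ carry open sets $V_v\subset X_i$. Let $U_v$ be the intersection of the preimages in $X$ of the sets carried by $v$ and its ancestors. For leaves put $O_v=U_v$ and $z(v)=\exp(\sup_{V_v}S_nf)$. Then $\Omega\cap U_v\subset O_v\subset U_v$ for every vertex. At level $i$, the set $U_v$ is a union of fibers of $\tau_i$. All the assertions follow.

(2) Decreasing $\varepsilon$ only increases $\#^w$, so assume $\var(\varepsilon)\leq\eta$. Take $\delta$, $M$ and the covers from Lemma \ref{lem:covers}. Each matrix $(m_{ik})_{1\leq i\leq r,\,0\leq k<n}$ with entries in $\{1,\dots,M\}$ gives open covers $\mathcal V_i=\bigvee_kT_i^{-k}\mathcal U^i_{m_{ik}}$. Define
\[
\zeta_1(E)=\sum_{V\in\mathcal V_1,\ V\cap E\neq\emptyset}\exp\Bigl(\sup_VS_nf\Bigr),\qquad
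\zeta_i(E)=\sum_{V\in\mathcal V_i}\zeta_{i-1}(E\cap\tau_i^{-1}V)^{w_{i-1}}.
\]
By induction, $\zeta_i$ is monotone and subadditive in $E$, and $\zeta_i\geq\#_i$. Let $\bar\zeta_i$ be its average over all matrices. We show that
\begin{equation}\label{eq:zeta}
\bar\zeta_i(O_v)\leq e^{(i+1)\eta n}z(v)\qquad\text{for $v$ of level $i\leq r$}.
\end{equation}
We may assume that $O_v$ contains a point $x$. The number of members of $\mathcal V_i$ meeting $\tau_iO_v$ is at most
\[
\Pi=\prod_{k=0}^{n-1}\nu^i_{m_{ik}}(T^kx),
\]
and the average of $\Pi$ is at most $e^{\eta n}$. For $i=1$ we have $\zeta_1(O_v)\leq\Pi e^{\eta n}z(v)$, which gives \eqref{eq:zeta}. For $i\geq2$ we have $\zeta_i(O_v)\leq\Pi\,\zeta_{i-1}(O_v)^{w_{i-1}}$. The first factor depends only on row $i$ of the matrix, and the second only on earlier rows. By concavity and subadditivity,
\[
\bar\zeta_i(O_v)\leq e^{\eta n}\Bigl(\sum_{u\text{ child of }v}\bar\zeta_{i-1}(O_u)\Bigr)^{w_{i-1}}.
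\]
This proves \eqref{eq:zeta} by induction. Summing over level $r$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Think of the pair $(i,k)$ as the observation of $X_i$ at time $k$. A vertex of a covering tree controls a rectangle of such pairs, while a weighted Bowen ball controls a staircase. The staircases are nested. We pack them fractionally under the rectangles and then apply an inequality of Shearer type. The quantity $D(\lambda)$ measures how much can be packed.

\subsection{A pointwise Shearer inequality}

The next lemma is a pointwise variant of Shearer's inequality \cite{CGFS}, proved by the usual chain-rule argument. It is close to Finner's inequality \cite{Finner}. Let $\Sigma$ be a finite linearly ordered set, and let $A_e$ $(e\in\Sigma)$ be nonempty finite sets. Write $A^Q=\prod_{e\in Q}A_e$ for $Q\subset\Sigma$. We use the convention $0^0=1$.

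\begin{lemma}\label{lem:shearer}
Suppose we are given finitely many subsets $Q_\alpha\subset\Sigma$ with weights $\mu_\alpha\geq0$, and finitely many initial segments $\Sigma_n\subset\Sigma$ with weights $\rho_n\geq0$, such that
\[
\sum_n\rho_n\mathbf1_{\Sigma_n}\leq W:=\sum_\alpha\mu_\alpha\mathbf1_{Q_\alpha}.
\]
Let $p_\alpha\colon A^{Q_\alpha}\to[0,1]$ have sum at most $1$. Then there are functions $p'_n\colon A^{\Sigma_n}\to[0,1]$, each of sum $1$, such that
\[
\prod_np'_n(\xi|_{\Sigma_n})^{\rho_n}\geq\prod_\alpha p_\alpha(\xi|_{Q_\alpha})^{\mu_\alpha}\qquad(\xi\in A^\Sigma).
\]
\end{lemma}

\begin{proof}
Increase each $p_\alpha$ so that its sum is $1$. Taking ratios of successive marginal sums, write
\[
p_\alpha(\xi|_{Q_\alpha})=\prod_{e\in Q_\alpha}p_{\alpha,e}(\xi).
\]
Here $p_{\alpha,e}$ depends only on the coordinates up to $e$, and its sum over $\xi_e$ is $1$. (Where a denominator vanishes, use the value $1/|A_e|$.) Put
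\[
\bar p_e=\frac1{W(e)}\sum_{\alpha:\,e\in Q_\alpha}\mu_\alpha p_{\alpha,e},
\]
or $\bar p_e=1/|A_e|$ if $W(e)=0$. Since $\Sigma_n$ is an initial segment, $p'_n=\prod_{e\in\Sigma_n}\bar p_e$ is a function on $A^{\Sigma_n}$ of sum $1$. Using first $\bar p_e\leq1$ and then the inequality of arithmetic and geometric means, we get
\[
\prod_n(p'_n)^{\rho_n}\geq\prod_e\bar p_e^{\,W(e)}\geq\prod_e\prod_{\alpha:\,e\in Q_\alpha}p_{\alpha,e}^{\mu_\alpha}=\prod_\alpha p_\alpha^{\mu_\alpha}.\qedhere
\]
\end{proof}

\subsection{Elementary bounds for \texorpdfstring{$\Phi_w$}{Phi}}

We have $c_1\Lambda(t)\leq\min_ic_i\Lambda(c_it)\leq\Lambda(t)$. Therefore
\begin{equation}\label{eq:D}
c_1\sum_nn\lambda_n\leq D(\lambda)\leq\sum_nn\lambda_n.
\end{equation}
In particular, $F\leq F'+o(n)$ implies $\Phi_w(F)\leq\Phi_w(F')$.

\begin{lemma}\label{lem:Phi}
We have
\[
\Phi_w(F)\leq\frac1{c_1}\liminf_{n\to\infty}\frac{F(n)}n,\qquad
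\Phi_w(F)\leq\liminf_{L\to\infty}\frac1{\log L}\sum_{n=1}^L\frac{F(n)}{n^2}.
\]
\end{lemma}

\begin{proof}
For the first bound, take $\lambda$ supported at one point and use \eqref{eq:D}. For the second, fix $N$ and take $\lambda_n=n^{-2}$ for $N\leq n\leq L$, and $\lambda_n=0$ otherwise. Then $\Lambda(t)\geq1/(t+1)-1/L$ on $[N,L]$. Hence
\[
c_i\Lambda(c_it)\geq\frac1{t+1/c_1}-\frac1L\qquad(N/c_1\leq t\leq L).
\]
So $D(\lambda)\geq\log L-O(1)$ as $L\to\infty$.
\end{proof}

By this lemma and Remark \ref{rem:main} (1), both \eqref{eq:log} and \eqref{eq:lower} follow from \eqref{eq:main}.

\subsection{Proof of the main inequality}

Let $f\geq0$. We may assume that the right-hand side of \eqref{eq:main} is finite. Let $s$ be larger than it, and let $\varepsilon,\eta>0$. Take $\delta$, $M$ and $\mathcal U^i_m$ from Lemma \ref{lem:covers}. Put
\[
s_1=s+r\eta/c_1,\qquad s_2=s_1+\eta.
\]
Let $N\geq2$ be any integer with $s_1\leq(1-1/N)s_2$. Since $\Phi_w(F_\delta)<s$, there is $\lambda\in\mathcal L_N$ with $\sum\lambda_nF_\delta(n)<sD(\lambda)$. Say $\lambda$ is supported in $[N,L]$. By Lemma \ref{lem:compare} (1), there are $(n,\delta)$-trees $\Gamma_n$ $(N\leq n\leq L)$ covering $\Omega$ with
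\begin{equation}\label{eq:choice}
\sum_n\lambda_n\log Z(\Gamma_n)<sD(\lambda).
\end{equation}

\medskip
\noindent\textbf{Step 1. Packing staircases under rectangles.}
Order $\Sigma=\{1,\dots,r\}\times\{0,\dots,L-1\}$ by the size of $k/c_i$, breaking ties arbitrarily. The staircases
\[
\Sigma_n=\{(i,k)\mid k<c_in\}\qquad(1\leq n\leq L)
\]
are initial segments. Give the rectangle $Q_{j,n}=\{(i,k)\mid i\geq j,\ k<n\}$ the weight $a_j\lambda_n$. The total weight of the rectangles containing $(i,k)$ is
\[
W(i,k)=c_i\Lambda(k).
\]
Put $R(t)=\min_ic_i\Lambda(c_it)$ and $\rho_n=R(n)-R(n+1)\geq0$. The function $R$ is constant on $[0,N)$ and vanishes on $[L,\infty)$. So $\rho_n=0$ unless $N-1\leq n<L$. We have
\begin{gather}
\sum_{n:\,(i,k)\in\Sigma_n}\rho_n\leq R(k/c_i)\leq W(i,k),\label{eq:pack}\\
\sum_nn\rho_n=\sum_{n\geq1}R(n)\geq D(\lambda)-R(0)\geq(1-1/N)D(\lambda).\label{eq:mass}
\end{gather}
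Since $f\geq0$, the case $i=1$ of \eqref{eq:pack} also gives
\begin{equation}\label{eq:potential}
\sum_n\rho_nS_{\lceil c_1n\rceil}f\leq c_1\sum_n\lambda_nS_nf.
\end{equation}

\medskip
\noindent\textbf{Step 2. Transferring the flows to names.}
Fix $m\in\{1,\dots,M\}$, and let $A_{(i,k)}=\mathcal U^i_m$. For each $x\in X$ choose a \emph{name} $\xi^m(x)\in A^\Sigma$ whose $(i,k)$-coordinate contains $\tau_iT^kx$.

For each vertex $v$ of level $j$ in $\Gamma_n$ with $O_v\neq\emptyset$, divide $q(v)$ equally among the distinct words $\xi^m(x)|_{Q_{j,n}}$ with $x\in O_v$. Summing over $v$ gives a function $p_{j,n}$ on $A^{Q_{j,n}}$ of sum at most $1$. The set $O_v$ has $\dd^i_n$-diameter less than $\delta$ for every $i\geq j$. Hence
\[
p_{j,n}\bigl(\xi^m(x)|_{Q_{j,n}}\bigr)\geq q(v)\prod_{(i,k)\in Q_{j,n}}\nu^i_m(T^kx)^{-1}\qquad(x\in O_v).
\]
By \eqref{eq:pack}, Lemma \ref{lem:shearer} applies to these functions. Call the resulting functions $p'_{m,n}$. Given $x\in\Omega$, choose in each $\Gamma_n$ a leaf whose set contains $x$, and apply Lemma \ref{lem:flow} (1). Omitting terms with $\rho_n=0$, we obtain
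\begin{equation}\label{eq:pointwise}
-\sum_n\rho_n\log p'_{m,n}\bigl(\xi^m(x)|_{\Sigma_n}\bigr)\leq\sum_n\lambda_n\bigl(\log Z(\Gamma_n)-c_1S_nf(x)\bigr)+e_m(x),
\end{equation}
where
\[
e_m(x)=\sum_{(i,k)\in\Sigma}W(i,k)\log\nu^i_m(T^kx).
\]

\medskip
\noindent\textbf{Step 3. Constructing the cover.}
Let $x\in\Omega$. By Lemma \ref{lem:covers} and \eqref{eq:D}, the average of $e_m(x)$ over $m$ is at most
\[
\eta\sum_{(i,k)}W(i,k)\leq r\eta\sum_nn\lambda_n\leq r\eta D(\lambda)/c_1.
\]
Choose $m$ for which $e_m(x)$ is at most this average. Then \eqref{eq:choice} and \eqref{eq:mass}--\eqref{eq:pointwise} give
\[
\sum_n\rho_n\Bigl(S_{\lceil c_1n\rceil}f(x)-\log p'_{m,n}\bigl(\xi^m(x)|_{\Sigma_n}\bigr)\Bigr)\leq s_1D(\lambda)\leq s_2\sum_nn\rho_n.
\]
So there is $n\geq N-1$ such that
\begin{equation}\label{eq:cheap}
\cost_{s_2}\bigl(B^w_n(x,\varepsilon)\bigr)\leq p'_{m,n}\bigl(\xi^m(x)|_{\Sigma_n}\bigr).
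\end{equation}
Assign to $x$ the triple $(m,n,\xi^m(x)|_{\Sigma_n})$, and choose one representative for each triple that occurs. Every point with the same triple as $x$ lies in $B^w_n(x,\varepsilon)$. The balls of the representatives therefore cover $\Omega$. By \eqref{eq:cheap}, their total $(s_2+\eta)$-cost is at most
\[
M\sum_{n\geq N-1}e^{-\eta n}.
\]
This tends to $0$ as $N\to\infty$, because $M$ does not depend on $N$. Thus $\PFH(\Omega,f,\varepsilon)\leq s_2+\eta$. Letting $\eta\to0$ and $\varepsilon\to0$ gives $\PFH(\Omega,f)\leq s$. This proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

In the unweighted case, one cuts an orbit into pieces, each described by a ball from a cheap cover \cite{Bowen}. This does not give the sharp bound here, since staircases placed side by side do not fill a rectangle.

We argue instead by improving a nearly optimal cover. We start with a product of nearly optimal trees of a fixed length $m$. On a definite fraction of each orbit, a cheap ball describes a staircase more efficiently than this product does. It follows that leaves of exponentially small total flow already cover the set. Deleting the other leaves then lowers the value by too much. This strategy is similar in spirit to the Ornstein--Weiss proof of the Shannon--McMillan--Breiman theorem \cite{OW}.

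\subsection{Sums along staircases}

We cannot choose the length of the ball that contains a given point. We can, however, use several covers at well-separated lengths. The next lemma shows that one of them is suitable at half of the starting times. Its proof is a simple square function estimate, of a kind familiar in ergodic theory \cite{JOR}.

\begin{lemma}\label{lem:stair}
For $A,\eta>0$ there are positive integers $J$ and $Q$ with the following property. Let $\ell\colon\mathbb Z\to\mathbb R^r$ vanish outside $[0,L)$ and satisfy
\[
|\ell(k)|\leq A,\qquad\sum_ia_i\ell_i(k)\geq0\qquad(k\in\mathbb Z),
\]
where $|\cdot|$ is the Euclidean norm. Then the following holds for at least $L/2$ integers $t\in[0,L)$. Whenever $b_1,\dots,b_J$ are real numbers with $b_1\geq Q$ and $b_{j+1}\geq2b_j$, some $b=b_j$ satisfies
\[
\sum_{i=1}^r\ \sum_{c_{i-1}b\leq u<c_ib}\ell_i(t+u)\geq-\eta b.
\]
\end{lemma}

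\begin{proof}
Take $Q\geq8rA/\eta$ and $J\geq128Q^2A^2/\eta^2$. For $p\geq0$ and $t\in\mathbb Z$ put
\begin{gather*}
M_p(t)=2^{-p}\sum_{0\leq u<2^p}\ell(t+u),\qquad\Delta_p(t)=M_p(t+2^p)-M_p(t),\\
E_p(t)=\sum_{0\leq k<2Q}|\Delta_p(t+k2^p)|.
\end{gather*}
The parallelogram law for square-summable sequences gives
\[
\norm{\Delta_p}_2^2=4\norm{M_p}_2^2-4\norm{M_{p+1}}_2^2.
\]
Since $\norm{E_p}_2\leq2Q\norm{\Delta_p}_2$, we get $\sum_p\norm{E_p}_2^2\leq16Q^2A^2L$. So at most $JL/2$ pairs $(p,t)$ have $E_p(t)>\eta/2$. Hence at least $L/2$ integers $t\in[0,L)$ belong to fewer than $J$ such pairs.

Fix such a $t$. Each $b_j$ lies in an interval $[Q2^p,Q2^{p+1})$ with $p\geq0$, and different $j$ give different $p$. Choose $b=b_j$ whose $p$ satisfies $E_p(t)\leq\eta/2$. Then $|M_p(t+k2^p)-M_p(t)|\leq\eta/2$ for $0\leq k\leq2Q$.

The blocks $[k2^p,(k+1)2^p)$ contained in $[c_{i-1}b,c_ib)$ have total length between $a_ib-2^{p+1}$ and $a_ib$. They miss at most $2^{p+1}$ integers of that interval. Therefore
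\[
\sum_{c_{i-1}b\leq u<c_ib}\ell_i(t+u)\geq a_ib\bigl(M_p(t)_i-\eta/2\bigr)-4A2^p.
\]
Sum over $i$, and use $\sum_ia_iM_p(t)_i\geq0$ and $4rA2^p\leq4rAb/Q\leq\eta b/2$.
\end{proof}

\subsection{Proof of the converse inequality}

We may assume $f\geq0$. Write $\mathcal K=\mathcal K(\Omega)$. This is the $\omega$-limit set of $\overline\Omega$ in the compact space of nonempty closed subsets of $X$. So $\mathcal K$ is nonempty and compact, and $TK\in\mathcal K$ for $K\in\mathcal K$. Every neighborhood of $\mathcal K$ contains $T^t\overline\Omega$ for all large $t$.

We may also assume that $\sup_{K\in\mathcal K}\PFH(K,f)$ is finite. Fix a larger number $s$; it is positive because $f\geq0$. Define
\[
H=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n\sup_{K\in\mathcal K}\log\#^w(K,f,n,\varepsilon).
\]
We will prove $\Ptop(\Omega,f)\leq H\leq s$. We use two observations.

\begin{enumerate}
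\item[(I)] Suppose that, for every small $\varepsilon$, there are infinitely many $n$ such that each $K\in\mathcal K$ is covered by an $(n,\varepsilon)$-tree of value at most $e^{hn}$. Then $H\leq h$.
\item[(II)] For all $\gamma,\kappa>0$ and $N$, there is $N'$ such that each $K\in\mathcal K$ has a finite cover by weighted balls of radius $\gamma$, with lengths in $[N,N']$ and total $s$-cost at most $\kappa$.
\end{enumerate}
Observation (I) follows from Lemma \ref{lem:compare} (2). For (II), each $K$ has a finite cover of the required cost with lengths at least $N$, since $K$ is compact and $\PFH(K,f,\gamma)<s$. The same cover works for all closed sets near $K$. Finitely many such covers therefore serve all of $\mathcal K$.

\medskip
\noindent\textbf{Step 1. Reduction to $H$.}
Let $h>H$ and $\delta>0$. Choose $m$ with $\#^w(K,f,m,\delta)<e^{hm}$ for all $K\in\mathcal K$. By Lemma \ref{lem:compare} (1), each $K\in\mathcal K$ is covered by an $(m,\delta)$-tree with open sets and value less than $e^{hm}$. By openness, there is $t_0\geq1$ such that the same holds for every $T^t\overline\Omega$ with $t\geq t_0$.

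Write a large $n$ as $t+Lm$ with $t_0\leq t<t_0+m$. Multiply a fixed $(t,\delta)$-tree covering $X$ by $L$ of these trees. We obtain an $(n,\delta)$-tree covering $\Omega$ with value $O(e^{hn})$. Since $\delta$ is arbitrary, Lemma \ref{lem:compare} (2) gives $\Ptop(\Omega,f)\leq h$. Thus $\Ptop(\Omega,f)\leq H$.

\medskip
\noindent\textbf{Step 2. Finiteness of $H$.}
Here Bowen's concatenation argument suffices. Given $\varepsilon$, use (II) to choose a cover of each member of $\mathcal K$ with radius $\varepsilon/3$, lengths at most $N'$ and total cost at most $1/2$.

Fix $K\in\mathcal K$ and $n$. For $x\in K$, start at $t=0$. Choose a ball containing $T^tx$ from the cover of $T^tK$. If its length is $n_j$, increase $t$ by $\lceil c_1n_j\rceil$. Repeat until $t\geq n$. The resulting sequence of balls has $\sum_jn_j\leq n/c_1+N'$. Since $f\geq0$, the sum of $\exp(-s\sum_jn_j)$ over all possible sequences is at most $\sum_{p\geq1}2^{-p}=1$. So at most $e^{s(n/c_1+N')}$ sequences occur.

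The points with a given sequence form a set of $\dd^i_n$-diameter less than $\varepsilon$ for every $i$. Give each such set its own branch from the root, with $z=e^{n\norm f}$ at the leaf. Then (I) yields $H\leq s/c_1+\norm f<\infty$.

\medskip
\noindent\textbf{Step 3. Choosing the trees.}
Suppose for a contradiction that $H>s$. Put
\[
\sigma=(H-s)/2,\qquad\eta=c_1\sigma/12.
\]
Let $\varepsilon>0$ be any number with $\var(\varepsilon)\leq\eta$. Choose $m\geq(\log2)/\eta$ such that $\#^w(K,f,m,\varepsilon)<e^{(H+\eta)m}$ for all $K\in\mathcal K$.

\begin{claim}\label{claim:stable}
There are $\gamma\in(0,\varepsilon)$ and a finite list of $(m,\varepsilon)$-trees, each of value exactly $e^{(H+\eta)m}$ and satisfying Lemma \ref{lem:compare} (1)(b), with the following property. For each $K\in\mathcal K$ we can choose a tree $\Gamma_K$ from the list, and for each $x\in K$ a leaf $v(K,x)$ of $\Gamma_K$, such that for $1\leq i\leq r$,
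\begin{equation}\label{eq:stable}
x,x'\in K,\quad\dd^i(x,x')<\gamma\quad\Longrightarrow\quad x'\in O_{v_i(K,x)}.
\end{equation}
\end{claim}

\begin{proof}
Fix $K\in\mathcal K$, and take a tree of value less than $e^{(H+\eta)m}$ from Lemma \ref{lem:compare} (1). Add a new branch from the root whose leaf carries the empty set. Choose its number $z$ so that the value becomes exactly $e^{(H+\eta)m}$.

Let $K^\gamma$ be the open $\gamma$-neighborhood of $K$. We claim that, for small $\gamma$, every $x\in K^\gamma$ has a leaf $v$ with
\[
\{x'\in K^\gamma\mid\dd^i(x,x')<\gamma\}\subset O_{v_i}\qquad(1\leq i\leq r).
\]
Otherwise there are counterexamples $x_j$ with $\gamma_j\to0$, and we may assume $x_j\to x\in K$. Take a leaf $v$ with $x\in O_v$. Along a subsequence, there are a fixed $i$ and points $x'_j\in K^{\gamma_j}\setminus O_{v_i}$ with $\dd^i(x_j,x'_j)<\gamma_j$ and $x'_j\to x'\in K$. Then $\tau_ix'=\tau_ix$, so $x'\in O_{v_i}$ by property (c). This is impossible, since $O_{v_i}$ is open.

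Thus one tree and one $\gamma$ work for all closed subsets of $K^\gamma$. The claim follows from the compactness of $\mathcal K$.
\end{proof}

For $K\in\mathcal K$ and $x\in K$, define $\ell(K,x)\in\mathbb R^r$ by
\[
\ell_i(K,x)=-\log q\bigl(v_i(K,x)\bigr)-Hm+\mathbf1_{\{i=1\}}S_mf(x).
\]
By \eqref{eq:stable} we have $x\in O_{v(K,x)}$. So Lemma \ref{lem:flow} (1) and property (b) give
\[
\sum_ia_i\ell_i(K,x)=\eta m-c_1\bigl(\log z(v(K,x))-S_mf(x)\bigr)\geq0.
\]
The list of trees is finite, so $|\ell(K,x)|\leq A$ for some constant $A$. Take $J$ and $Q$ from Lemma \ref{lem:stair} for this $A$ and $\eta$.

\medskip
\noindent\textbf{Step 4. Choosing the balls.}
Take an integer $N_1\geq m\max\{3,Q,\norm f/\eta\}$. Apply (II) successively for $j=1,\dots,J$, with $N_{j+1}=2N'_j$. For each $K\in\mathcal K$, we obtain covers $\mathcal B_j(K)$ with radius $\gamma/2$, lengths in $[N_j,N'_j]$ and total $s$-cost at most $1/J$. Their union $\mathcal B(K)$ has total $s$-cost at most $1$.

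The parameters have been chosen in the order
\[
(\sigma,\eta),\quad\varepsilon,\quad m,\quad(\gamma,A),\quad(J,Q),\quad(N_j,N'_j).
\]
None of them depends on $K$. Now fix $K\in\mathcal K$ and an integer $L\geq6N'_J$. Put $K_k=T^{km}K$, and let
\[
\Gamma=\Gamma_{K_0}\times\dots\times\Gamma_{K_{L-1}}.
\]
This is an $(mL,\varepsilon)$-tree of value $e^{(H+\eta)mL}$.

Consider a pair $(t,B)$ with $0\leq t<L$ and $B\in\mathcal B(K_t)$. Let $n$ be the length of $B$, and set
\[
I(t,B)=\{k\in\mathbb Z\mid0\leq(k-t)m<n\}.
\]
For $k\in I(t,B)$, define $i(k)$ by $c_{i(k)-1}n\leq(k-t)m<c_{i(k)}n$. Call the pair \textbf{useful} if $I(t,B)\subset[0,L)$ and there is $y\in K$ with
\begin{equation}\label{eq:useful}
T^{tm}y\in B,\qquad\sum_{k\in I(t,B)}\ell_{i(k)}(K_k,T^{km}y)\geq-\eta n.
\end{equation}
Fix one such $y$ for each useful pair. Let $C(t,B)$ be the set of leaves $(u^0,\dots,u^{L-1})$ of $\Gamma$ such that, for every $k\in I(t,B)$, the ancestor of $u^k$ of level $i(k)$ is $v_{i(k)}(K_k,T^{km}y)$.

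\begin{claim}\label{claim:saving}
For a useful pair, $q(C(t,B))\leq e^{-\sigma n}\cost_s(B)$.
\end{claim}

\begin{proof}
The flow is multiplicative and $m|I(t,B)|\geq n$. So \eqref{eq:useful} gives
\[
\log q(C(t,B))\leq\eta n-Hn+S_{m\lceil c_1n/m\rceil}f(T^{tm}y).
\]
Shortening the Birkhoff sum to length $\lceil c_1n\rceil$ changes it by at most $m\norm f\leq\eta n$. Replacing $T^{tm}y$ by the center of $B$ then changes it by at most $n\var(\varepsilon)\leq\eta n$. Hence
\[
q(C(t,B))\leq e^{-(H-s-3\eta)n}\cost_s(B),
\]
and $H-s-3\eta\geq\sigma$.
\end{proof}

\medskip
\noindent\textbf{Step 5. Deleting leaves.}
Consider collections of useful pairs whose intervals $I(t,B)$ are disjoint and whose balls have total length at least $mL/4$. Let $E$ be the union, over all such collections, of the sets $\bigcap C(t,B)$.

Within one collection, the sets $C(t,B)$ restrict disjoint sets of coordinates. The flow of their intersection is therefore the product of their flows. Each starting time $t$ occurs at most once in a collection. By Claim \ref{claim:saving},
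\begin{equation}\label{eq:small}
q(E)\leq e^{-\sigma mL/4}\prod_{t=0}^{L-1}\Bigl(1+\sum_{B\in\mathcal B(K_t)}\cost_s(B)\Bigr)\leq2^Le^{-\sigma mL/4}.
\end{equation}

\begin{claim}
The sets of the leaves in $E$ cover $K$.
\end{claim}

\begin{proof}
Let $x\in K$. Apply Lemma \ref{lem:stair} to the sequence $\ell(K_k,T^{km}x)$, $0\leq k<L$, extended by zero. At least $L/3$ of the resulting times satisfy $t\leq L-N'_J$. Call these times good.

For a good $t$ and each $j$, choose a ball of $\mathcal B_j(K_t)$ containing $T^{tm}x$. Let $b_j$ be its length divided by $m$. By the lemma, one of these balls, say $B_t$, satisfies \eqref{eq:useful} with $x$ in place of $y$. So $(t,B_t)$ is useful.

Select the first good time $t$, then the first good time after $I(t,B_t)$, and so on. The selected intervals are disjoint and contain all the good times. A ball of length $n\geq3m$ satisfies $n\geq\frac34m\lceil n/m\rceil$. So the selected balls have total length at least $mL/4$.

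Suppose that $k$ lies in a selected interval $I(t,B_t)$, and let $y$ be the point fixed for this pair. Both $T^{tm}x$ and $T^{tm}y$ lie in $B_t$. By the definition of $i(k)$,
\[
\dd^{i(k)}(T^{km}x,T^{km}y)<\gamma.
\]
By \eqref{eq:stable}, the point $T^{km}x$ lies in the set of some leaf $u^k$ whose ancestor of level $i(k)$ is $v_{i(k)}(K_k,T^{km}y)$. For every other $k$, put $u^k=v(K_k,T^{km}x)$. Then the leaf $(u^0,\dots,u^{L-1})$ belongs to $E$, and its set contains $x$.
\end{proof}

The tree formed by $E$ and its ancestors thus covers $K$. By Lemma \ref{lem:flow} (2) and \eqref{eq:small}, its value is at most
\[
\exp\bigl((H+\eta)mL+L\log2-c_1\sigma mL/4\bigr)\leq e^{(H-\eta)mL}.
\]
This holds for all $K\in\mathcal K$ and all $L\geq6N'_J$. The number $\eta$ does not depend on $\varepsilon$. So (I) gives $H\leq H-\eta$, which is impossible because $H$ is finite. Hence $H\leq s$, and Theorem \ref{thm:converse} follows.\qed

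\section{Examples}

In this section we prove Theorem \ref{thm:sharp} and Corollary \ref{cor:triples}. As in \cite[\S4]{T2}, the examples are built by prescribing which coordinates are free. The appropriate coordinates are found by duality.

\subsection{The dual description of \texorpdfstring{$\Phi_w$}{Phi}}

Let $\Theta$ be the set of measurable maps $\theta\colon[0,\infty)\to[0,1]^r$ with $\sum_i\theta_i=1$. Put
\[
G_\theta(n)=\sum_{i=1}^rc_i\int_0^{n/c_i}\theta_i(t)\,dt.
\]
This sequence is admissible, and $G_\theta(n)\leq rn$. Exchanging the sum and the integral gives
\begin{equation}\label{eq:dual}
\min_{\theta\in\Theta}\sum_n\lambda_nG_\theta(n)=\min_{\theta\in\Theta}\int_0^\infty\sum_i\theta_i(t)\,c_i\Lambda(c_it)\,dt=D(\lambda).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $s\geq0$. Then $s\leq\Phi_w(F)$ if and only if $sG_\theta(n)\leq F(n)+o(n)$ for some $\theta\in\Theta$.
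\end{lemma}

\begin{proof}
The ``if'' part follows from \eqref{eq:D} and \eqref{eq:dual}. For the other part we may assume $s>0$. Let $0<s'<s$, and choose $N$ such that $\sum\lambda_nF(n)\geq s'D(\lambda)$ for all $\lambda\in\mathcal L_N$.

The set $\Theta$ is convex and weak-$*$ compact in $L^\infty$, and each $G_\theta(n)$ is continuous and affine in $\theta$. For $L\geq N$, the minimax theorem and \eqref{eq:dual} give
\[
\min_\theta\max_{N\leq n\leq L}\bigl(s'G_\theta(n)-F(n)\bigr)=\max_\lambda\Bigl(s'D(\lambda)-\sum_n\lambda_nF(n)\Bigr)\leq0,
\]
where $\lambda$ runs over probability vectors on $[N,L]$. By compactness, one $\theta$ works for all $L$. Letting $s'$ approach $s$, we find $\theta^k\in\Theta$ and increasing integers $N_k$ with
\[
sG_{\theta^k}(n)\leq F(n)+n/k\qquad(n\geq N_k,\ k\geq1).
\]

It remains to pass slowly from each $\theta^k$ to the next. Define $\theta^u$ for real $u\geq1$ by linear interpolation. Choose $t_k\geq N_{k+1}$ with $t_{k+1}\geq(k+1)t_k$. Let $\kappa=1$ on $[0,t_1]$, let $\kappa(t_k)=k$, and let $\kappa$ be affine in $\log t$ on each $[t_k,t_{k+1}]$. Set $\theta(t)=\theta^{\kappa(t)}(t)$.

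For $t_k\leq n\leq t_{k+1}$ we have $sG_{\theta^{\kappa(n)}}(n)\leq F(n)+n/k$. Also $\kappa(yn)-\kappa(n)\to0$ for every fixed $y>0$. Hence
\[
|G_\theta(n)-G_{\theta^{\kappa(n)}}(n)|\leq rn\int_0^{1/c_1}\min\{1,|\kappa(yn)-\kappa(n)|\}\,dy=o(n).
\]
So $\theta$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Theorem \ref{thm:main} shows that (2) implies (1). Assume (1), and take $\theta$ from Lemma \ref{lem:dual}. Set $F(0)=0$ and
\[
\beta_i(u)=s\int_0^{u/c_i}\theta_i(t)\,dt.
\]
Choose an integer $g\geq2$ such that $\log g$ is at least $s/c_1$ and at least every increment of $F$. For $\beta\in\{F,\beta_1,\dots,\beta_r\}$, there is then a set $I(\beta)\subset\mathbb N$ with
\[
|I(\beta)\cap[1,n]|=\lfloor\beta(n)/\log g\rfloor\qquad(n\geq1).
\]
Let $Y=\{0,\dots,g-1\}^{\mathbb N}$. For $I\subset\mathbb N$, let $Y(I)$ consist of the sequences that vanish outside $I$. Let $X_i=Y^{r-i+1}$ with the shift map, and let $X_i\to X_{i+1}$ forget the first factor. The distance between two distinct points is $2^{-n}$, where $n$ is the first position at which they differ. Define $\Omega=\Omega_0\cup\Omega_1$, where
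\[
\Omega_0=\{0\}^{r-1}\times\bigcup_{k\geq1}Y\bigl(I(F)\cap[k,k^2]\bigr),\qquad\Omega_1=\prod_{i=1}^rY(I(\beta_i)).
\]
Both sets are closed, and $\Omega_0$ is countable. The set $\Omega_0$ will supply the covering numbers, and $\Omega_1$ the Feng--Huang entropy.

Fix $\varepsilon\leq1/2$. There is an integer $n_0\geq0$ such that two points have $\dd^i_n$-distance less than $\varepsilon$ exactly when they agree in the first $n+n_0$ positions. By induction on $i$, the cylinders of length $n+n_0$ are optimal in the definition of $\#_i$, and $\#_i$ is subadditive. Consequently
\[
\log\#^w(\Omega_1,0,n,\varepsilon)=\sum_ic_i\beta_i(n)+O(1)=sG_\theta(n)+O(1)\leq F(n)+o(n).
\]
The number $\#^w(\Omega_0,0,n,\varepsilon)$ is the number of these cylinders that meet $\Omega_0$. Using $k=\lceil\sqrt n\rceil$ for the lower bound, we get
\[
\log\#^w(\Omega_0,0,n,\varepsilon)=F(n)+O(\sqrt n).
\]
Monotonicity and subadditivity now give $\log\#^w(\Omega,0,n,\varepsilon)=F(n)+o(n)$.

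Since $\Omega_0$ is countable, $\hFH(\Omega)=\hFH(\Omega_1)$. The weighted balls of length $n$ and radius $\varepsilon$ form a partition of $X$, which becomes finer as $n$ grows. The number $\mathcal N_n$ of these balls that meet $\Omega_1$ satisfies
\[
\log\mathcal N_n=\sum_i\beta_i(c_in)+O(1)=sn+O(1).
\]
Thus $\hFH(\Omega_1)\leq s$. For $n'\geq n$, each of these balls contains exactly $\mathcal N_{n'}/\mathcal N_n$ balls of length $n'$ that meet $\Omega_1$. So a finite cover of $\Omega_1$ by balls of lengths $n_j$ satisfies $\sum_j1/\mathcal N_{n_j}\geq1$. By compactness, the total $s$-cost of every cover of radius $\varepsilon$ is bounded below by a positive constant. Hence $\hFH(\Omega)=s$.\qed

\subsection{Proof of Corollary \ref{cor:triples}}

The conditions are necessary by Theorem \ref{thm:main}. Suppose that they hold. Put $t_k=2^{2^k}$, and define $\chi=0$ on $[0,t_1)$ and
\[
\chi(t)=\frac{\log(t/t_k)}{\log(t_{k+1}/t_k)}\qquad(t_k\leq t<t_{k+1},\ k\geq1).
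\]
As $k\to\infty$, the value $\chi(yt_k)$ tends to $1$ for $0<y<1$ and to $0$ for $y\geq1$. Let $\theta=\chi\mathbf e_1+(1-\chi)\mathbf e_r$, where the $\mathbf e_i$ are the standard basis vectors. Then
\[
G_\theta(n)=n+\int_0^n\bigl(\chi(t/c_1)-\chi(t)\bigr)\,dt.
\]
The upper limit of the integrand is at most $0$, so $G_\theta(n)\leq n+o(n)$. By bounded convergence, $G_\theta(t_k)/t_k\to c_1$.

Now put
\[
F'(n)=\int_0^n\bigl(u\chi+v(1-\chi)\bigr)\,dt,\qquad F=\max\{F',sG_\theta\}.
\]
We have $un\leq F'(n)\leq vn$. Moreover $F'(t_k)/t_k\to u$ and $F'(kt_k)/(kt_k)\to v$. The sequence $F$ is admissible. Since $s\leq v$ and $c_1s\leq u$,
\[
\liminf_{n\to\infty}\frac{F(n)}n=u,\qquad\limsup_{n\to\infty}\frac{F(n)}n=v.
\]
Finally, $s\leq\Phi_w(F)$ by Lemma \ref{lem:dual}. Theorem \ref{thm:sharp} gives the required set.\qed

\end{document}
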